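\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\SM}{\mathrm{SymMon}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\inj}{\mathrm{inj}}
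\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On Free Objects and Solid Semiring Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berman proved that being (co)cartesian, semi-(co)cartesian, semiadditive, or additive is, for a symmetric monoidal category or $\infty$-category, the same as being a module over a certain commutative semiring category. We give a short proof of all nine cases of his theorem. It uses no symmetric monoidal envelopes, tensor products of presentable categories, or $(\infty,2)$-categories, and it does not assume the universal property of spans. The same argument identifies connective spectra with a category of modules.
\end{abstract}

\section{Introduction}
This paper gives a short proof of the main theorem of Berman's categorified commutative algebra \cite{Berman}. We state the theorem and describe the method (1.1), then compare the method with earlier proofs and say which ideas we have borrowed (1.2).

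\subsection{Main results}
Why is a $\mathbb{Z}/n$-module the same thing as an abelian group killed by $n$? Two facts account for it. First, $\mathbb{Z}/n$ is free on one generator among groups killed by $n$. Second, if $R$ is killed by $n$ and some additive map $R\rightarrow\Hom(A,A)$ hits the identity, then $A$ is killed by $n$. Neither fact mentions the multiplication of $\mathbb{Z}/n$, which can be recovered from them afterwards.

We follow this pattern with symmetric monoidal $\infty$-categories in place of abelian groups. Write $\Fin$ for finite sets, $\Fin^\iso$ and $\Fin^\inj$ for the subcategories of bijections and injections, and $\Fin_\ast$ for finite pointed sets. Write $\Burn^\eff$ for the $(2,1)$-category of spans of finite sets, and $\Burn$ for the full subcategory of spectra on the finite wedges of the sphere spectrum. Each is symmetric monoidal under disjoint union or wedge, and has an evident generator $1$.

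\begin{theorem}[Berman \cite{Berman,Berman2}]
\label{main}
Each $\R$ below has a unique commutative semiring structure with multiplicative unit $1$. The forgetful functor $\Mod_\R\rightarrow\SM_\infty$ is fully faithful, and its image is cut out by the property listed beside $\R$.
\begin{center}
\begin{tabular}{l l}
$\R$ & property \\ \hline
$\Fin^\iso$ & no condition \\
$\Fin^\inj$ & semi-cocartesian monoidal \\
$\Fin^{\inj,\op}$ & semi-cartesian monoidal \\
$\Fin$ & cocartesian monoidal \\
$\Fin^\op$ & cartesian monoidal \\
$\Fin_\ast$ & cocartesian monoidal with a zero object \\
$\Fin_\ast^\op$ & cartesian monoidal with a zero object \\
$\Burn^\eff$ & semiadditive \\
$\Burn$ & additive
\end{tabular}
\end{center}
The same holds for symmetric monoidal 1-categories, with $\R$ replaced by its homotopy category $h\R$.
\end{theorem}

Passing to $h\R$ changes only the last two rows, which become the finitely generated free commutative monoids and abelian groups. By uniqueness, the multiplications agree with the usual cartesian and smash products.

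The analogue of the second fact above is an Eckmann--Hilton argument. It reduces every row to the claim that $\R$ is free on one object among symmetric monoidal $\infty$-categories with the given property. Freeness then rests on a single computation with finite sets: those labeled by $A$ form the free $\mathbb{E}_\infty$-space on $A$. We use this computation three times.
\begin{itemize}
\item A set labeled by a point is an object of $\Fin^\iso$.
\item A set labeled by $\{0,\ldots,n\}$ is an $n$-simplex in the nerve of $\Fin^\inj$.
\item A set labeled by $A$ is a morphism $A\rightarrow 1$ in $\Burn^\eff$.
\end{itemize}
The first two observations settle the first three rows. The other six follow from one Kan extension lemma, and the third observation verifies its hypothesis for $\Burn^\eff$.

\subsection{Earlier proofs}
Berman treats the rows by four different methods. For $\Fin$ and $\Fin^\inj$ he identifies $\R$ with the envelope of an $\infty$-operad and applies Lurie's results on its algebras (\cite{HA} 2.1.3.10, 2.2.4, 2.4.3.9, 3.2.4). For $\Fin_\ast$ he first computes $\C\otimes\Fin$ for general $\C$ (\cite{Berman} Section 3.2). For $\Burn^\eff$ he quotes Glasman's theorem that it is the free semiadditive $\infty$-category on a point (\cite{Glasman} A.1). The case of $\Burn$ is in a sequel, and uses the idempotence of connective spectra among presentable $\infty$-categories (\cite{Berman2} Section 5.1). We invoke none of these results.

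Glasman's theorem has since been reproved by Harpaz \cite{Harpaz} and Ramzi \cite{Ramzi}. Harpaz also deduces that $\Burn^\eff$ is idempotent among $\infty$-categories with finite coproducts. Recently Carmeli, Kapon, and Nissan \cite{CKN} proved a far more general theorem, whose case of finite sets covers the first eight rows. Their proof develops operads, envelopes, and 2-categories internal to an $\infty$-topos.

Most of our ingredients have precedents. The passage from freeness to idempotence is also the strategy of \cite{Harpaz} and \cite{CKN}, and the Yoneda step in Proposition \ref{criterion} is Berman's. The cocartesian case of Lemma \ref{transfer} is Fox's argument \cite{Fox} (compare \cite{HA} 2.4.3.19). Lemma \ref{labels} is classical \cite{Segal}; we prove it with a colimit over injections, as in \cite{Schlichtkrull}. Lemma \ref{kan} abstracts the Kan extension argument of Bachmann and Hoyois (\cite{BH} C.1; see also \cite{Yanovski} Section 2.3). The semiadditive case of Lemma \ref{automatic} is an idea found in \cite{Nardin} and \cite{Harpaz}. Lemma \ref{cartesian} is due to Lurie (\cite{HA} 2.4.1), and the proof we give is folklore (compare \cite{Harpaz} Section 5). Levelwise free nerves are central to the work of Barkan and Steinebrunner \cite{BS}.

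Our contribution is the use of such a nerve in place of the envelope (Proposition \ref{inj}), and an arrangement in which these few arguments prove the whole theorem.

\subsection{Outline}
Section 2 reduces Theorem \ref{main} to freeness, and Section 3 proves freeness. Section 4 applies the same reduction to connective spectra.

\section{Categorified commutative algebra}
In 2.1 we fix notation and state the results we quote. In 2.2 we show that a free object for any property in the table classifies that property.

\subsection{Background and notation}
We write $\Top$ for the $\infty$-category of spaces, $\C^\iso$ for the maximal subgroupoid of $\C$, and $\Fun^\times$ for functors preserving finite products. From general $\infty$-category theory \cite{HTT} we use the Yoneda lemma and the calculus of (co)limits and Kan extensions. We also use that the nerve
$$N\colon\Cat_\infty\rightarrow\Fun(\Delta^\op,\Top),\qquad N_n\C=\Fun([n],\C)^\iso,$$
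is fully faithful \cite{JT}.

If $\C$ has finite products, $\CMon(\C)$ consists of the functors $M\colon\Fin_\ast\rightarrow\C$ satisfying the Segal condition: the collapse maps $S_+\rightarrow\{s\}_+$ induce $M(S_+)\cong M(1_+)^S$. Such an $M$ is \emph{grouplike} if its shear map $(x,y)\mapsto(x,x+y)$ is invertible. We identify connective spectra with the $\infty$-category $\Ab_\infty$ of grouplike objects of $\CMon(\Top)$, so that $\Burn\subseteq\Ab_\infty$ consists of the free objects on finite sets.

Put $\SM_\infty=\CMon(\Cat_\infty)$ and $\SM=\CMon(\Cat)$, where $\Cat$ is the $(2,1)$-category of categories. Inside a symmetric monoidal $\infty$-category we write the operation as $\oplus$ and the unit as $0$. The structure is \emph{semi-cocartesian} if $0$ is initial, and \emph{cocartesian} if in addition the resulting maps $X\rightarrow X\oplus Y\leftarrow Y$ form a coproduct. The dual notions are \emph{semi-cartesian} and \emph{cartesian}.

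The structure is \emph{semiadditive} if it is both cocartesian and cartesian. In that case the underlying $\infty$-category is semiadditive in the usual sense: it has a zero object, and the identity matrices $\coprod X_s\rightarrow\prod X_s$ are equivalences for finite families. In either setting, \emph{additive} means that moreover each shear map $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\colon X\oplus X\rightarrow X\oplus X$ is invertible, or equivalently that each $\id_X$ has a negative.

We quote two results of higher algebra. The first is needed even to state Theorem \ref{main}.

\begin{theorem}[\cite{GGN} 5.1]
There is a unique closed symmetric monoidal structure $\otimes$ on $\SM_\infty$ making the free functor $\Cat_\infty^\times\rightarrow\SM_\infty$ symmetric monoidal. The same is true of $\SM$.
\end{theorem}

Commutative semirings and their modules are commutative algebras and modules for $\otimes$. The unit $\mathbb{I}$ is free on one object. The internal $\Hom(\A,\C)$ consists of symmetric monoidal functors and monoidal transformations, added pointwise. For an $\infty$-category $K$ we have
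\begin{equation}
\label{cotensor}
\Map_{\Cat_\infty}(K,\Hom(\A,\C))\cong\Map_{\SM_\infty}(\A,\Fun(K,\C)).
\end{equation}

\begin{theorem}[\cite{HA} 4.8.2.9, 4.8.2.10]
\label{idempotent}
Let $\eta\colon\mathbb{I}\rightarrow R$ be a map out of the unit of any symmetric monoidal $\infty$-category, and write $\eta_C=\eta\otimes C\colon C\rightarrow R\otimes C$. If $\eta_R$ is an equivalence, then $R$ has a unique commutative algebra structure with unit $\eta$. The forgetful functor from $R$-modules is then fully faithful, with image those $C$ for which $\eta_C$ is an equivalence.
\end{theorem}

Following Berman, we call such an $R$ \emph{solid}.

\subsection{Solid semiring categories}
Let $\R$ be a symmetric monoidal $\infty$-category with a chosen object $1$, that is, with a map $\eta\colon\mathbb{I}\rightarrow\R$. By the tensor-Hom adjunction, the following data in $\SM_\infty$ are equivalent:
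\begin{itemize}
\item a retraction of $\eta_\C\colon\C\rightarrow\R\otimes\C$;
\item a section of evaluation at $1$, $\ev_\C\colon\Hom(\R,\C)\rightarrow\C$;
\item a map $\rho\colon\R\rightarrow\Hom(\C,\C)$ with $\rho(1)\cong\id_\C$.
\end{itemize}
When they exist, we say that $\R$ \emph{splits} $\C$.

\begin{definition}
A property $P$ of symmetric monoidal $\infty$-categories is \emph{transferable} if
\begin{enumerate}
\item it passes from $\C$ to $h\C$ and to every $\Fun(K,\C)$;
\item it passes from $\R$ to $\C$ whenever $\R$ splits $\C$.
\end{enumerate}
We call $\R$ \emph{free for $P$} if it has $P$, and evaluation at $1$ is an equivalence $\Map_{\SM_\infty}(\R,\C)\rightarrow\C^\iso$ for every $\C$ which has $P$.
\end{definition}

\begin{proposition}
\label{criterion}
If $\R$ is free for a transferable property $P$, then $\R$ is solid, and $\C$ is an $\R$-module if and only if it has $P$. The same holds for $h\R$ in $\SM$.
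\end{proposition}

\begin{proof}
If $\C$ has $P$, so does each $\Fun(K,\C)$, and then (\ref{cotensor}) shows that $\ev_\C$ is an equivalence. Together with condition (2), this gives
$$\C\text{ has }P\iff\ev_\C\text{ is an equivalence}\iff\R\text{ splits }\C.$$
In particular $\R$ splits itself, so $\eta_\R$ has a retraction. For every $\D$, the map
$$\Hom(\eta_\R,\D)\colon\Hom(\R\otimes\R,\D)\rightarrow\Hom(\R,\D)$$
therefore has a section. This map is $\ev_{\Hom(\R,\D)}$, so it is an equivalence. By the Yoneda lemma $\eta_\R$ is an equivalence, and Theorem \ref{idempotent} applies.

If $\eta_\C$ is an equivalence, then $\R$ splits $\C$. Conversely, if $\R$ splits $\C$, then $\C$ is a retract of $\R\otimes\C$, so $\eta_\C$ is a retract of the equivalence $\eta_\R\otimes\C$. Thus the modules are exactly the $\C$ which have $P$.

For a symmetric monoidal 1-category $\C$ we have $\Hom(h\R,\C)\cong\Hom(\R,\C)$ over $\C$, so the three conditions remain equivalent with $h\R$ in place of $\R$. Since $h\R$ has $P$, the same argument runs in $\SM$.
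\end{proof}

\begin{lemma}
\label{transfer}
Every property in Theorem \ref{main} is transferable.
\end{lemma}

\begin{proof}
Condition (1) holds because finite products and coproducts survive in $h\C$ and are pointwise in $\Fun(K,\C)$. For (2), fix $\rho\colon\R\rightarrow\Hom(\C,\C)$ with $\rho(1)\cong\id_\C$. Each property is a conjunction of the following three and their duals.

\emph{Semi-cocartesian.} Applying $\rho$ to $0\rightarrow 1$ gives a monoidal transformation $u_X\colon 0\rightarrow X$. Since it is monoidal, $u_0\cong\id$. By naturality, the self-map $f\mapsto fu_0$ of $\Map_\C(0,X)$ is homotopic to the constant map at $u_X$. So $\Map_\C(0,X)$ is contractible.

\emph{Cocartesian.} We know that $0$ is initial, so there are natural inclusions $i_1\colon X\rightarrow X\oplus Y$ and $i_2\colon Y\rightarrow X\oplus Y$. Applying $\rho$ to the codiagonal $1\oplus 1\rightarrow 1$ gives a monoidal transformation $\mu_X\colon X\oplus X\rightarrow X$ with $\mu_Xi_1\cong\id\cong\mu_Xi_2$. Since it is monoidal, $\mu_{X\oplus Y}$ is $\mu_X\oplus\mu_Y$ preceded by the exchange of the two middle summands. Hence
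$$\mu_{X\oplus Y}(i_1\oplus i_2)\cong\mu_Xi_1\oplus\mu_Yi_2\cong\id_{X\oplus Y}.$$
These identities and the naturality of $i_1,i_2,\mu$ show that $k\mapsto(ki_1,ki_2)$ and $(f,g)\mapsto\mu_Z(f\oplus g)$ are inverse homotopy equivalences
$$\Map_\C(X\oplus Y,Z)\rightleftarrows\Map_\C(X,Z)\times\Map_\C(Y,Z).$$

\emph{Additive.} We know that $\C$ is semiadditive. For $X\in\C$, the symmetric monoidal functor $\rho(-)(X)\colon\R\rightarrow\C$ preserves finite products and coproducts. It therefore carries the invertible shear map of $1$ to the shear map of $X$.
\end{proof}

\begin{warning}
The proof uses naturality in $\C$ itself, not only in $h\C$. The $\mathbb{E}_\infty$-space $K(\mathbb{Z},2)$ has trivial homotopy category, but its unit is not initial.
\end{warning}

\section{Free symmetric monoidal categories}
It remains to show that each $\R$ is free for its property. In 3.1 we do this for $\Fin^\iso$ and $\Fin^\inj$. In 3.2 we describe the product-preserving functors out of the cartesian examples, and in 3.3 we compare these with symmetric monoidal functors to finish the proof.

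\subsection{The semiring categories $\Fin^\iso$ and $\Fin^\inj$}
In terms of the Segal condition, disjoint union is encoded by sending $S_+$ to finite sets labeled by $S$. A pointed map $S_+\rightarrow S'_+$ changes the labels, and discards the elements whose label goes to the basepoint. For a finite set $A$, let $F(A)\in\CMon(\Top)$ be the groupoid of finite $A$-labeled sets under disjoint union:
$$F(A)(S_+)=(\Fin_{/A\times S})^\iso.$$

\begin{lemma}
\label{labels}
$F(A)$ is free on $A$. That is, for $M\in\CMon(\Top)$, evaluation at the labeled singletons is an equivalence $\Map(F(A),M)\rightarrow M(1_+)^A$.
\end{lemma}

\begin{proof}
Let $I$ be the category of finite $A$-labeled sets and label-preserving injections. Collapsing complements makes $W\mapsto W_+$ a functor $I^\op\rightarrow\Fin_\ast$. We claim that
$$\operatorname*{colim}_{W\in I}\Fin_\ast(W_+,-)\cong F(A)\quad\text{in }\Fun(\Fin_\ast,\Top).$$
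At $S_+$, the colimit is the classifying space of the category of pairs $(W,f\colon W_+\rightarrow S_+)$, in which a morphism enlarges $W$ and extends $f$ by the basepoint. The functor $(W,f)\mapsto f^{-1}(S)$ from this category to $F(A)(S_+)$ is natural in $S_+$. It has a left adjoint, which includes the pairs with $f^{-1}(S)=W$. So it is an equivalence on classifying spaces, proving the claim.

Therefore $\Map(F(A),M)\cong\lim_{W\in I^\op}M(W_+)$. The labeled singletons form a discrete full subcategory $A\subseteq I^\op$, and the Segal condition says that $W\mapsto M(W_+)$ is right Kan extended from it. The limit is thus $M(1_+)^A$.
\end{proof}

\begin{proposition}
\label{inj}
$\Fin^\iso$ is free for the vacuous property, and $\Fin^\inj$ is free for being semi-cocartesian.
\end{proposition}

\begin{proof}
Any map out of $\Fin^\iso=F(1)$ lands in the maximal subgroupoid, so the first claim is Lemma \ref{labels}.

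For the second, the nerve preserves products, so it embeds $\SM_\infty$ fully faithfully in $\Fun(\Delta^\op,\CMon(\Top))$. A chain of injections $W_0\rightarrow\cdots\rightarrow W_n$ amounts to the set $W_n$, with each element labeled by the stage at which it first appears. This identifies the commutative monoid $N_n\Fin^\inj$ with $F(\{0,\ldots,n\})$.

Give $[1]$ the basepoint $0$. The arrow $\emptyset\rightarrow 1$ defines a map of pointed simplicial spaces $N[1]\rightarrow N\Fin^\inj$. In degree $n$ it sends the $n+1$ simplices other than the basepoint to the $n+1$ labeled singletons. By Lemma \ref{labels}, it exhibits $N\Fin^\inj$ as the levelwise free commutative monoid on the pointed simplicial space $N[1]$. Hence for any symmetric monoidal $\C$, pointed by its unit,
$$\Map_{\SM_\infty}(\Fin^\inj,\C)\cong\Map_\ast(N[1],N\C)\cong(\C_{0/})^\iso.$$
Evaluation at $1$ takes an arrow $0\rightarrow X$ to its target, and this is an equivalence when $0$ is initial.
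\end{proof}

\subsection{Four Lawvere theories}
Let $\C$ be a locally small $\infty$-category with finite products. Throughout this subsection $V(\C)$ is one of the following:
\begin{enumerate}
\item $\C$ itself;
\item pointed objects of $\C$, that is, arrows with terminal source;
\item commutative monoids in $\C$;
\item grouplike commutative monoids in $\C$.
\end{enumerate}
Each is a full subcategory of some $\Fun(K,\C)$, defined by requiring certain cones to be finite products. Here $K$ is $[0]$, $[1]$, $\Fin_\ast$, or $\Fin_\ast$, respectively. The underlying object functor $U\colon V(\C)\rightarrow\C$ is evaluation at an object $k_1\in K$. Every other evaluation is a finite power of $U$, so $U$ is conservative.

A \emph{Lawvere theory} is an $\infty$-category $\T$ with finite products, all of whose objects are finite powers $1^A$ of a chosen object $1$.

\begin{definition}
A functor $j\colon K\rightarrow\T$ with $j(k_1)=1$ is \emph{generic} if each $\Map_\T(1^A,j-)$ lies in $V(\Top)$ and is freely generated there by the projections $1^A\rightarrow 1$.
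\end{definition}

\begin{example}
\label{generic}
In the four cases we have generic functors to the following Lawvere theories.
\begin{enumerate}
\item $\T=\Fin^\op$. Here $\Map_\T(1^A,1)=A$ is the free space on $A$.
\item $\T=\Fin_\ast^\op$, with $j$ the arrow from the zero object to $1$. Here $\Map_\T(1^A,1)=A_+$ is the free pointed space on $A$.
\item $\T=\Burn^\eff$. The mapping groupoids $(\Fin_{/A\times S})^\iso$ turn disjoint unions in either variable into products, so $\T$ is semiadditive and $A=1^A$. Let $j$ send $f\colon S_+\rightarrow S'_+$ to the span $S\supseteq f^{-1}(S')\rightarrow S'$. Then $\Map_\T(A,j-)=F(A)$, the projections are the labeled singletons, and Lemma \ref{labels} applies.
\item $\T=\Burn^\op$, which is additive because spectra are. Evaluation at $S_+$ on $\Ab_\infty$ is corepresented by the free object on $S$. By the Yoneda lemma these objects form a functor $j\colon\Fin_\ast\rightarrow\T$ with $\Map_\T(t,j-)\cong t$. For $t=1^A$ this is free on the projections, by the definition of $\Burn$.
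\end{enumerate}
\end{example}

\begin{lemma}
\label{kan}
If $j$ is generic, then $j^\ast\colon\Fun^\times(\T,\C)\rightarrow V(\C)$ is an equivalence.
\end{lemma}

\begin{proof}
Corepresentable functors jointly detect products, so $j\in V(\T)$ and $j^\ast$ does land in $V(\C)$. It is conservative, since every object of $\T$ is a power of $1$.

First take $\C=\Top$. The right Kan extension of $M\in V(\Top)$ along $j$ is
$$(j_\ast M)(1^A)\cong\Map\bigl(\Map_\T(1^A,j-),M\bigr)\cong(UM)^A,$$
where the last map evaluates at the projections. So $j_\ast M$ preserves finite products, and $j_\ast$ restricts to a right adjoint of our functor $j^\ast$. Taking $A$ to be a point shows that the counit $j^\ast j_\ast M\rightarrow M$ is an equivalence on underlying spaces, hence an equivalence. Since $j^\ast$ is conservative, a triangle identity shows that the unit is an equivalence too.

Both sides commute with $\Fun(\C^\op,-)$, so the lemma holds for $\Fun(\C^\op,\Top)$. The Yoneda embedding is fully faithful and preserves products. Restricting both sides to the objects whose underlying presheaf is representable therefore gives the lemma for $\C$.
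\end{proof}

\begin{lemma}
\label{automatic}
The functor $U\colon V(\C)\rightarrow\C$ is an equivalence always in case (1), when $\C$ has a zero object in case (2), when $\C$ is semiadditive in case (3), and when $\C$ is additive in case (4).
\end{lemma}

\begin{proof}
Cases (1) and (2) are immediate.

For (3), suppose that $M\colon\Fin_\ast\rightarrow\C$ preserves the zero object, and put $X=M(1_+)$. The inclusions and collapse maps induce
$$\coprod_SX\rightarrow M(S_+)\rightarrow\prod_SX.$$
The composite is the identity matrix, so one map is an equivalence if and only if the other is. Thus $\CMon(\C)$ consists exactly of the functors $\Fin_\ast\rightarrow\C$ which preserve finite coproducts. Applying Lemma \ref{kan} and case (2) to $\C^\op$, we get
$$\CMon(\C)\cong\Fun^\times(\Fin_\ast^\op,\C^\op)^\op\cong\C.$$

For (4), the multiplication $X\oplus X\rightarrow X$ of a commutative monoid in $\C$ is the identity on each summand, so it is the codiagonal. The shear map of the monoid is then the shear map of $X$, which is invertible. So every commutative monoid is grouplike, and (3) applies.
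\end{proof}

\subsection{The semiring categories $\Fin$, $\Fin_\ast$, $\Burn^\eff$, and $\Burn$}
The comparison with symmetric monoidal functors is itself an instance of Lemma \ref{automatic}.

\begin{lemma}
\label{cartesian}
If $\A$ and $\C$ are cartesian monoidal, the forgetful map $\Map_{\SM_\infty}(\A,\C)\rightarrow\Fun^\times(\A,\C)^\iso$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\Cat_\infty^\Pi\subseteq\Cat_\infty$ be the subcategory of $\infty$-categories with finite products and functors preserving them. It is semiadditive. Indeed, the point is a zero object. The product $\D\times\D'$ is also a coproduct, because restriction to $\D\times\{\ast\}$ and $\{\ast\}\times\D'$ has an inverse, which sends a pair $(G,G')$ to the functor $(d,d')\mapsto G(d)\times G'(d')$. By Lemma \ref{automatic}, $U\colon\CMon(\Cat_\infty^\Pi)\rightarrow\Cat_\infty^\Pi$ is an equivalence.

The structure functors $\C^S\rightarrow\C^{S'}$ of a cartesian monoidal $\infty$-category are built from projections and finite products, so they preserve finite products. A symmetric monoidal functor $\A\rightarrow\C$ preserves finite products as well, since it preserves $0$ and $\oplus$. Hence $\A$, $\C$, and all maps between them lie in the subcategory $\CMon(\Cat_\infty^\Pi)\subseteq\SM_\infty$, and the claim is the full faithfulness of $U$.
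\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{criterion} and Lemma \ref{transfer}, it suffices to show that each $\R$ is free for its property. Proposition \ref{inj} does this for $\Fin^\iso$ and $\Fin^\inj$.

The four Lawvere theories $\T$ of Example \ref{generic} are respectively cartesian, cartesian with a zero object, semiadditive, and additive. If $\C$ has the corresponding property, then Lemmas \ref{cartesian}, \ref{kan}, and \ref{automatic} factor evaluation at $1$ as
$$\Map_{\SM_\infty}(\T,\C)\cong\Fun^\times(\T,\C)^\iso\cong V(\C)^\iso\cong\C^\iso.$$
So $\Fin^\op$, $\Fin_\ast^\op$, $\Burn^\eff$, and $\Burn^\op$ are free for these properties.

Finally, if $\R$ is free for $P$, then $\R^\op$ is free for the dual of $P$. Since additivity is self-dual, this accounts for $\Fin^{\inj,\op}$, $\Fin$, $\Fin_\ast$, and $\Burn$.
\end{proof}

\section{Connective spectra}
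Proposition \ref{criterion} also gives Berman's second theorem. The full subcategory $\Ab_\infty\subseteq\SM_\infty$ consists of those $\C$ in which all objects and all morphisms are invertible. Let $\vec{\mathbb{S}}\in\Ab_\infty$ correspond to the sphere spectrum.

\begin{theorem}[Berman \cite{Berman}]
$\vec{\mathbb{S}}$ is a solid semiring $\infty$-category, and $\Mod_{\vec{\mathbb{S}}}\cong\Ab_\infty$ as full subcategories of $\SM_\infty$.
\end{theorem}

\begin{proof}
Since $\vec{\mathbb{S}}$ is free on one generator in $\Ab_\infty$, we need only check that membership in $\Ab_\infty$ is transferable. Condition (1) holds because $h$ and $\Fun(K,-)$ preserve $\infty$-groupoids and finite products, hence also the invertibility of shear maps.

For (2), let $\R\in\Ab_\infty$ split $\C$, and put $G=\rho(-1)$. There is a natural equivalence $X\oplus GX\cong 0$. So every object of $\C$ is invertible, and for every $f\colon X\rightarrow Y$ the map
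$$f\oplus Gf\cong(f\oplus GY)\circ(X\oplus Gf)\cong(Y\oplus Gf)\circ(f\oplus GX)$$
is an equivalence. Thus $f\oplus GY$ has a right inverse and $f\oplus GX$ has a left inverse. The functors $-\oplus GY$ and $-\oplus GX$ are autoequivalences of $\C$, so $f$ has both inverses.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem{BS} S. Barkan and J. Steinebrunner, \emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.
\bibitem{Berman} J. D. Berman, \emph{On the commutative algebra of categories}, Algebr. Geom. Topol. 18 (2018), 2963--3012.
\bibitem{Berman2} J. D. Berman, \emph{Higher Lawvere theories}, arXiv:1903.02991.
\bibitem{CKN} S. Carmeli, G. Kapon, and N. Nissan, \emph{Six functor formalisms via internal higher algebra}, arXiv:2609.37520.
\bibitem{Fox} T. Fox, \emph{Coalgebras and Cartesian categories}, Comm. Algebra 4 (1976), 665--667.
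\bibitem{GGN} D. Gepner, M. Groth, and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.
\bibitem{Glasman} S. Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.
\bibitem{Harpaz} Y. Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc. London Math. Soc. 121 (2020), 1121--1170.
\bibitem{JT} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.
\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{Nardin} D. Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704.
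\bibitem{Ramzi} M. Ramzi, \emph{The effective Burnside category of finite free $G$-sets as the free semi-additive category on $BG$}, unpublished note.
\bibitem{Schlichtkrull} C. Schlichtkrull, \emph{The homotopy infinite symmetric product represents stable homotopy}, Algebr. Geom. Topol. 7 (2007), 1963--1977.
\bibitem{Segal} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.
\bibitem{Yanovski} L. Yanovski, \emph{A story of algebra and categories I: Algebraic theories}, arXiv:2611.07927.
\end{thebibliography}

\end{document}
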